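\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Inhomogeneous fluids with bounded density]
{A short proof of the Huang--Paicu--Zhang theorem on inhomogeneous fluids with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Paicu and Zhang on the global solvability of the $d$-dimensional inhomogeneous Navier--Stokes equations. The initial density is close to a constant in $L^\infty$. The initial velocity lies in $\dot B^{-1+d/p}_{p,r}$, with $1<p<d$ and $1<r<\infty$, and its vertical component may be large. Existence and all the estimates follow from one application of the Schauder--Tychonoff theorem. Uniqueness follows from one identity, which puts the coupling between density and velocity in divergence form. The additional regularity assumed for uniqueness in the original theorem is not needed.
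\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for a viscous incompressible fluid of variable density in $\R^d$, $d\ge2$:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\rho+\dive(\rho u)=0,\qquad \dive u=0,\\
&\rho(\pa_tu+u\cdot\na u)-\mu\Delta u+\na\Pi=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the pressure $\Pi$ and the velocity $u=(u^h,u^d)$, where $u^h=(u^1,\dots,u^{d-1})$. The viscosity $\mu$ is a positive constant.

For finite energy weak solutions we refer to Lions \cite{Li}. Danchin \cite{Da} began the study of \eqref{NS} in scaling invariant spaces, and Danchin and Mucha \cite{DM1,DM2} reached discontinuous densities by means of Lagrangian coordinates. Paicu and Zhang \cite{PZ} showed that one component of the velocity may be large. Huang, Paicu and Zhang \cite{HPZ} then treated a merely bounded density together with a critical velocity having one large component. They proved global existence, and uniqueness for slightly smoother velocities. Danchin and Zhang \cite{DZ} carried this result over to the half-space.

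Uniqueness at critical regularity came later, in dimensions two and three. Danchin and Wang \cite{DW} obtained it in Besov spaces with third index $1$, for which $\na u\in L^1_t(L^\infty)$. Hao, Shao, Wei and Zhang \cite{HSWZ} dispensed with this Lipschitz bound in an $L^2$ framework; see also \v Skondri\'c \cite{Sk}. Small three-dimensional data in Besov spaces with third index $\infty$ are treated in \cite{HSWZZ}, which also contains uniqueness results. For existence with $C^1$ densities and velocities in $L^2\cap VMO^{-1}$, see \cite{HN}.

Our aim is a short proof of the main result of \cite{HPZ}, its Theorem 1.1. That theorem is written for $a=1/\rho-1$, which turns \eqref{NS} into
\begin{equation}\label{INS}
\left\{\begin{aligned}
&\pa_ta+u\cdot\na a=0,\qquad \dive u=0,\\
&\pa_tu+u\cdot\na u=(1+a)(\mu\Delta u-\na\Pi),\\
&(a,u)|_{t=0}=(a_0,u_0).
\end{aligned}\right.
\end{equation}

\begin{defi}\label{weak}
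Let $a$ be bounded, and let $u$, $\na u$, $u\cdot\na u$, $\Delta u$, $\na\Pi$ be locally integrable on $[0,\infty)\times\R^d$. The triple $(a,u,\na\Pi)$ is a global weak solution of \eqref{INS} if $\dive u=0$ and
\begin{gather*}
\iint a(\pa_t\phi+u\cdot\na\phi)\,dx\,dt+\int a_0\phi(0)\,dx=0,\\
\iint\Bigl(u\,\pa_t\phi+\bigl((1+a)(\mu\Delta u-\na\Pi)-u\cdot\na u\bigr)\phi\Bigr)dx\,dt+\int u_0\phi(0)\,dx=0
\end{gather*}
for every scalar $\phi\in C_c^\infty([0,\infty)\times\R^d)$.
\end{defi}

All the space-time norms in the theorem are of Kato's type \cite{Ka}. For an interval $I\subset\R^+$ we put
\[
\|f\|_{K^k_{q,s}(I)}=\Bigl\|(\mu t)^{\frac12(k-\frac dq)}\|f(t)\|_{L^q}\Bigr\|_{L^s(I;\,dt/t)},
\]
and we omit $I$ when $I=\R^+$. The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves the norms of $u$, $\na u$, $\na^2u$ with $k=1,2,3$ respectively. We write $B=\dot B^{-1+d/p}_{p,r}(\R^d)$.

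\begin{thm}\label{main}
Let $1<p<d$ and $1<r<\infty$, and fix $m\in[\frac{dr}{r-1},\infty)$. There are positive constants $c_0,C_r,C$, depending only on $d,p,r,m$, with the following property. If $a_0\in L^\infty(\R^d)$, $u_0\in B$, $\dive u_0=0$ and
\begin{equation}\label{small}
\eta:=\bigl(\mu\|a_0\|_{L^\infty}+\|u_0^h\|_B\bigr)\exp\bigl(C_r\mu^{-2r}\|u_0^d\|_B^{2r}\bigr)\le c_0\mu,
\end{equation}
then \eqref{INS} has a global weak solution such that
\begin{equation}\label{est}
\begin{aligned}
\cN(u^h)&\le C\eta,&\qquad \cN(u^d)&\le C\bigl(\|u_0^d\|_B+\eta\bigr),\\
\cN(u)&\le C\|u_0\|_B,& \cM(\na\Pi)&\le C\eta\|u_0\|_B.
\end{aligned}
\end{equation}
The norms $\cM$ and $\cN$ are as follows.

\noindent{\rm(1)} If $p\le\frac{dr}{3r-2}$, then $\cM(g)=\|g\|_{K^3_{\frac{dr}{3r-2},r}}$ and
\[
\cN(v)=\cM(\Delta v)+\|\na v\|_{K^2_{\frac{dr}{2r-1},2r}}+\|v\|_{K^1_{\frac{dr}{r-1},2r}}.
\]

\noindent{\rm(2)} If $p>\frac{dr}{3r-2}$, then $\cM(g)=\|g\|_{K^3_{p_1,r}}+\|g\|_{K^3_{p_1,2r}}$ and
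\[
\cN(v)=\cM(\Delta v)+\sum_{s\in\{2r,\infty\}}\Bigl(\|\na v\|_{K^2_{p_2,s}}+\|v\|_{K^1_{p_3,s}}\Bigr),
\]
for any exponents with $\max(p,\frac{dr}{2r-1})<p_1<d$, $\frac{dr}{r-1}<p_3<\infty$ and $\frac1{p_1}=\frac1{p_2}+\frac1{p_3}$.

Moreover, this is the only weak solution with data $(a_0,u_0)$ such that
\begin{equation}\label{class}
u\in K^1_{m,2r}(0,T),\qquad \na u\in K^2_{n,2r}(0,T),\qquad \Delta u,\ \na\Pi\in K^3_{q,r}(0,T)
\end{equation}
for all $T<\infty$ and some $q\in(1,d)$, where $\frac1q=\frac1m+\frac1n$.
\end{thm}

\begin{rmk}
Theorem \ref{main} contains \cite[Theorem 1.1]{HPZ}. In case (1) our norms are the unweighted Lebesgue norms used there; the norm of $v$ itself is left implicit in \cite{HPZ}, through Sobolev's inequality. In case (2) the exponents $\alpha_1,\alpha_2,\beta_1,\beta_2,\gamma_1,\gamma_2$ of \cite{HPZ} give, in this order, the spaces
\[
K^3_{p_1,2r},\quad K^3_{p_1,r},\quad K^2_{p_2,2r},\quad K^2_{p_2,\infty},\quad K^1_{p_3,\infty},\quad K^1_{p_3,2r}.
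\]
Since $\|u_0\|_B\le\|u_0^d\|_B+\eta$ and $\eta\le c_0\mu$, \eqref{est} gives the bounds of \cite{HPZ}, whose small constant $c$ becomes a multiple of $c_0$. Taking $m=\frac{dr}{r-1}$ in case (1) and $m=p_3$ in case (2), we get uniqueness among all solutions with $\cN(u)+\cM(\na\Pi)<\infty$. In \cite{HPZ} uniqueness is proved in a smaller class, under the further assumption $u_0\in\dot B^{-1+d/p+\varepsilon}_{p,r}$. We do not discuss the separate Theorem 1.2 of \cite{HPZ}, on densities with Besov regularity.
\end{rmk}

\begin{rmk}
For existence, our unknown is the source term $f=\pa_tu-\mu\Delta u+\na\Pi$, which is small even when $u$ is large. We find it directly as a fixed point. This removes the smooth approximate solutions of \cite{HPZ}, their local theory and blow-up criterion, the coupled bootstrap for $u^h$ and $u^d$, and the need for two proofs in cases (1) and (2).

Several ingredients are borrowed. Weighted maximal regularity is the basic tool of \cite{HPZ}, and time weights are used in \cite{DW} to reach higher integrability. The role of $\dive u=0$ was found in \cite{PZ}; here it is needed only for the heat flow $U=e^{\mu t\Delta}u_0$. Requiring $U\cdot\na U$ to be exponentially small is an idea of Chemin and Gallagher \cite{CG}. Cutting time into intervals on which $U$ is small is standard in stability theory, see for instance \cite{GIP}.
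\end{rmk}

\begin{rmk}
The obstacle to uniqueness is the term $(\bar\rho-\rho)Du$ in the equation for the difference of two solutions, where $D=\pa_t+u\cdot\na$. In \cite{DM2,HPZ} it is removed by writing the whole system in Lagrangian coordinates, which requires $\na u\in L^1_t(L^\infty)$. The closest arguments to ours are those of \cite{HSWZ,Sk}; see also \cite{PV} for compressible fluids. From them we take the idea of estimating $\bar\rho-\rho$ in a norm of order $-1$, with a loss near $t=0$. Those arguments then move a derivative onto $Du$, and so need higher order estimates for $\na Du$.

Identity \eqref{key} below avoids that derivative, so that the bounds from the existence proof suffice. We have not found it used for this purpose before. The field $\xi$ in it is a variant of the classical Lagrangian displacement \cite{FR}. Maximal regularity was used to estimate the difference of two Navier--Stokes solutions by Monniaux \cite{Mo}.
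\end{rmk}

\noindent{\bf Organization of the paper.} Existence and the bounds \eqref{est} are proved in Section 2, and uniqueness in Section 3. The appendix states the three classical linear results that we quote.

\medskip
\noindent{\bf Notation.} Replacing $(a,u,\Pi)(t)$ by $(a,\mu^{-1}u,\mu^{-2}\Pi)(t/\mu)$, we assume from now on that $\mu=1$. We write $\PP$ for the Leray projector, and $\dive(v\otimes w)=\sum_j\pa_j(v^jw)$. The constant implied by $\lesssim$ depends only on $d$ and the exponents. We often use three consequences of H\"older's inequality:
\begin{itemize}
\item in a product of functions from the spaces $K^k_{q,s}$, the indices $k$, $1/q$ and $1/s$ add;
\item if $q_1\le q\le q_2$, then $\|f\|_{K^k_{q,s}}\le\max_i\|f\|_{K^k_{q_i,s}}$;
\item if $k-\frac dq<2$ and $T<\infty$, then $K^k_{q,s}(0,T)\subset L^1(0,T;L^q)$.
\end{itemize}

\section{Proof of the existence part of Theorem \ref{main}}

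We need one lemma on the operator
\[
Sf(t)=\int_0^te^{(t-\tau)\Delta}\PP f(\tau)\,d\tau .
\]
As in \cite{HPZ} we split the integral in two, but we allow a different Lebesgue exponent in each part.

\begin{lem}\label{duhamel}
Let $q_1,q_2,s\in(1,\infty)$, $\max(q_1,q_2)\le n\le\infty$, $s\le\sigma\le\infty$, $j\in\{0,1,2\}$ and $k-\frac d{q_1}<2$. Put $\kappa(q)=\frac j2+\frac d2(\frac1q-\frac1n)$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\kappa(q_2)<1-\frac1s+\frac1\sigma$;
\item[(ii)] $\kappa(q_2)=1-\frac1s+\frac1\sigma$ and $s<\sigma<\infty$;
\item[(iii)] $j=2$, $n=q_2$ and $\sigma=s$.
\end{enumerate}
Then, uniformly in $T\in(0,\infty]$,
\[
\|\na^jSf\|_{K^{k+j-2}_{n,\sigma}(0,T)}\lesssim\|f\|_{K^k_{q_1,s}(0,T)}+\|f\|_{K^k_{q_2,s}(0,T)}.
\]
\end{lem}

\begin{proof}
Extending $f$ by zero, we may take $T=\infty$. Let $q\in\{q_1,q_2\}$ and $\lambda=\tau/t$. The bound $\|\na^je^{t\Delta}\PP g\|_{L^n}\lesssim t^{-\kappa(q)}\|g\|_{L^q}$ gives
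\begin{multline*}
t^{\frac12(k+j-2-\frac dn)}\|\na^je^{(t-\tau)\Delta}\PP f(\tau)\|_{L^n}\\
\lesssim(1-\lambda)^{-\kappa(q)}\lambda^{1-\frac12(k-\frac dq)}\cdot\tau^{\frac12(k-\frac dq)}\|f(\tau)\|_{L^q}\cdot\frac1\tau .
\end{multline*}
Integration in $\tau$ thus produces a convolution on the multiplicative group $(\R^+,d\tau/\tau)$. For $2^i<t\le2^{i+1}$, $i\in\mathbb Z$, we split the integral at $\tau=2^{i-1}$.

On the first part $\lambda<1/2$, and we take $q=q_1$. The kernel is bounded by a positive power of $\lambda$, so it lies in every $L^\theta((0,\frac12);d\lambda/\lambda)$, and Young's inequality applies.

On the second part $1/4\le\lambda<1$, and we take $q=q_2$. The kernel is comparable to $|\log\lambda|^{-\kappa(q_2)}$. We apply Young's inequality in case (i), and the Hardy--Littlewood--Sobolev inequality in the variable $\log t$ in case (ii). In case (iii) this part equals $\na^2S(f\mathbf 1_{J_i})$, where $J_i=(2^{i-1},2^{i+1}]$. The weight is comparable to a constant on $J_i$, so we apply Proposition \ref{maxreg} for each $i$ and add the $s$-th powers.
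\end{proof}

Now set
\[
q_-=\max\Bigl(p,\frac{dr}{3r-2}\Bigr),\qquad q_+=2m,\qquad
\|f\|_I=\max_{q\in\{q_-,q_+\},\ s\in\{r,2r\}}\|f\|_{K^3_{q,s}(I)}.
\]
Note that $d/3<q_-<d<m$. The vector fields with $\|f\|_{\R^+}<\infty$ form a separable reflexive Banach space $Y$.

\begin{lem}\label{linear}
Suppose that either
\begin{itemize}
\item $j=2$, $\ q_-\le n\le q_+$, $\ s\in\{r,2r\}$; or
\item $j\in\{0,1\}$, $\ q_-\le n\le\infty$, $\ n>\frac d{1+j}$, $\ s\in\{2r,\infty\}$.
\end{itemize}
Then
\[
\|\na^je^{t\Delta}g\|_{K^{1+j}_{n,s}}\lesssim\|g\|_B,\qquad
\|\na^jSf\|_{K^{1+j}_{n,s}(0,T)}\lesssim\|f\|_{(0,T)}.
\]
\end{lem}

\begin{proof}
The first bound is Proposition \ref{heat}. The second is Lemma \ref{duhamel} with $k=3$, $q_1=q_-$ and $q_2=\min(n,q_+)$. For $j=2$ we are in case (iii). For $j\le1$ we measure $f$ with the time exponent $2r$, and we are in case (i) because $\kappa(q_2)\le\frac12+\frac d{2q_+}<1-\frac1{2r}$.
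\end{proof}

We can now define the fixed point map. Put
\[
U=e^{t\Delta}u_0,\qquad A=\|u_0\|_B,\qquad h=\|a_0\|_{L^\infty}+\|u_0^h\|_B .
\]
We take $c_0\le1/2$, so that $h\le\eta\le1/2$. Given $f\in Y$, let $u=U+Sf$. This field is divergence free, and Lemma \ref{linear} gives
\begin{equation}\label{half}
\|u(t)\|_{L^\infty}+\|\na u(t)\|_{L^d}\lesssim(A+\|f\|_{\R^+})\,t^{-1/2}.
\end{equation}
By Proposition \ref{transport}, the equation $\pa_t\rho+\dive(\rho u)=0$ has a unique bounded solution with datum $1/(1+a_0)$, and
\begin{equation}\label{rho}
2/3\le\rho\le2,\qquad |1-\rho|\le2h .
\end{equation}
We define
\[
\Phi(f)=(1-\rho)\pa_tu-\rho\,u\cdot\na u .
\]
Since $\pa_tu-\Delta u=\PP f$, a fixed point of $\Phi$ gives a solution of \eqref{NS}, with $\na\Pi=f-\PP f$.

\begin{prop}\label{invariant}
Assume \eqref{small}, with $C_r$ large and $c_0$ small. Then $\Phi$ maps into itself a nonempty closed convex set $\cC\subset Y$ on which
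\begin{equation}\label{fbound}
\|f\|_{\R^+}\lesssim\eta\min(1,A).
\end{equation}
\end{prop}

\begin{proof}
For $s\in\{2r,\infty\}$ let
\[
[v]_{s,I}=\max_{q\in\{q_-,q_+\}}\Bigl(\|v\|_{K^1_{3q,s}(I)}+\|\na v\|_{K^2_{3q/2,s}(I)}\Bigr).
\]
These norms are covered by Lemma \ref{linear}, because $3q_->d$. H\"older's inequality gives
\begin{equation}\label{product}
\bigl\||v||\na w|\bigr\|_I+\bigl\||w||\na v|\bigr\|_I\lesssim[v]_{2r,I}\bigl([w]_{2r,I}+[w]_{\infty,I}\bigr).
\end{equation}
As $\pa_dU^d=-\sum_{i<d}\pa_iU^i$, we have $|U\cdot\na U|\lesssim|U^h||\na U|+|U||\na U^h|$, and therefore $\|U\cdot\na U\|_{\R^+}\lesssim hA$. With $v=Sf$ we have
\[
\Phi(f)=(1-\rho)(\Delta U+\Delta v+\PP f)-\rho\,(U\cdot\na U+U\cdot\na v+v\cdot\na U+v\cdot\na v).
\]
Hence \eqref{rho}, \eqref{product} and Lemma \ref{linear} yield, for every interval $I\subset(0,T)$,
\begin{equation}\label{step}
\|\Phi(f)\|_I\le C_1hA+C_1\bigl(h+[U]_{2r,I}+\|f\|_{(0,T)}\bigr)\|f\|_{(0,T)}.
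\end{equation}

Put $\delta=C_1hA$ and $\varepsilon=1/(12C_1)$. The quantity $[U]_{2r,I}^{2r}$ is bounded by the integral over $I$ of a fixed function, whose total integral is $\lesssim A^{2r}$. So we can cut $\R^+$ into consecutive intervals $I_i=(T_{i-1},T_i)$, $1\le i\le N$, with
\[
[U]_{2r,I_i}\le\varepsilon,\qquad N\lesssim1+A^{2r}.
\]
Since $A\le1+\|u_0^d\|_B$, for $C_r$ large enough we have
\[
2^{N+1}\delta\le C_1h\min(1,A)\,2^{N+1}(1+A)\le C_2\,\eta\min(1,A).
\]
Choose $c_0\le\varepsilon/(1+C_2)$, so that $h\le\varepsilon$ and $2^{N+1}\delta\le\varepsilon$. Let
\[
\cC=\bigl\{f\in Y:\ \|f\|_{I_i}\le2^i\delta\ \text{ for }1\le i\le N\bigr\}.
\]
If $f\in\cC$, then $\|f\|_{(0,T_i)}\le2^{i+1}\delta\le\varepsilon$. This gives \eqref{fbound}, and by \eqref{step},
\[
\|\Phi(f)\|_{I_i}\le\delta+3C_1\varepsilon\,2^{i+1}\delta=\delta+2^{i-1}\delta\le2^i\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{main}]
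The set $\cC$ is compact and metrizable in the weak topology of $Y$. We check that $\Phi$ is weakly continuous on it. Let $f_\ell\rightharpoonup f$ in $\cC$, and let $u_\ell,\rho_\ell$ be the corresponding velocities and densities.

By Lemma \ref{linear} and $\pa_tSf=\Delta Sf+\PP f$, the linear map $S$ is continuous from $Y$ to $H^1_\loc((0,\infty)\times\R^d)$. So $u_\ell\rightharpoonup u$ in that space, and $u_\ell\to u$ in $L^2_\loc((0,\infty)\times\R^d)$ by Rellich's theorem. By \eqref{half}, $u_\ell\to u$ also in $L^1_\loc([0,\infty)\times\R^d)$. Proposition \ref{transport} and \eqref{rho} then show that $\rho_\ell\to\rho$ and $\rho_\ell u_\ell\to\rho u$ in $L^2_\loc((0,\infty)\times\R^d)$. Each term of $\Phi(f_\ell)$ is thus the product of a strongly and a weakly convergent sequence in $L^2_\loc$. Hence $\Phi(f_\ell)\to\Phi(f)$ in distributions, and so weakly in $Y$, since $\Phi(f_\ell)\in\cC$.

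The Schauder--Tychonoff theorem gives a fixed point $f\in\cC$. Let $u=U+Sf$, $\na\Pi=f-\PP f$ and $a=1/\rho-1$. By Proposition \ref{transport}, $a$ solves the transport equation with datum $a_0$. The momentum equation holds almost everywhere, and its terms lie in $Y\subset L^1(0,T;L^{q_-})$ for every finite $T$. Also $u(t)\to u_0$ in distributions as $t\to0$. So $(a,u,\na\Pi)$ is a global weak solution.

Every norm in $\cN$ is covered by Lemma \ref{linear}. In case (2) so are the endpoints of the ranges
\[
p_1\in[q_-,d],\qquad p_2\in[\max(p,\tfrac{dr}{2r-1}),\infty],\qquad p_3\in[\tfrac{dr}{r-1},\infty],
\]
which makes the constants independent of $p_1,p_2,p_3$. Therefore
\[
\cN(u^i)\lesssim\|u_0^i\|_B+\|f\|_{\R^+}\quad(1\le i\le d),\qquad \cM(\na\Pi)\lesssim\|f\|_{\R^+},
\]
and \eqref{est} follows from \eqref{fbound}. Lemma \ref{linear} also gives \eqref{class} for any $q$ with $\max(q_-,\frac d2)<q<d$.
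\end{proof}

\section{The uniqueness part of Theorem \ref{main}}

Let $(\rho,u,\na\Pi)$ be the solution just constructed, and write $Dg=\pa_tg+\sum_j\pa_j(u^jg)$. By Lemma \ref{linear} and the equation $\rho Du=\Delta u-\na\Pi$,
\begin{equation}\label{good}
u\in K^1_{m,2r},\qquad \na u\in K^2_{\infty,2r}\cap K^2_{\infty,\infty},\qquad \na^2u,\ Du\in K^3_{m,r}.
\end{equation}
We denote by $C_u$ constants that may depend on $u$, but not on time.

Let $(\bar a,\bar u,\na\bar\Pi)$ be a weak solution with the same data, satisfying \eqref{class}. By Proposition \ref{transport}, $\bar\rho=1/(1+\bar a)$ satisfies \eqref{rho} and $\pa_t\bar\rho+\dive(\bar\rho\bar u)=0$. Set
\[
w=\bar u-u,\qquad b=\bar\rho-\rho .
\]
Subtracting the two systems, we find
\begin{gather}
Db=-\dive(\bar\rho w),\qquad b|_{t=0}=0,\label{eqb}\\
\pa_t(\bar\rho w)+\dive(\bar\rho\bar u\otimes w)-\Delta w+\na(\bar\Pi-\Pi)=-b\,Du-\bar\rho w\cdot\na u.\label{eqw}
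\end{gather}
Here we used $\bar\rho(\pa_t+\bar u\cdot\na)w=\pa_t(\bar\rho w)+\dive(\bar\rho\bar u\otimes w)$. This holds for smooth $w$. It extends to our $w$ by mollification, since locally in $(0,\infty)\times\R^d$ we have $\pa_tw\in L^1$, $\na w\in L^{2r}_t(L^n)$ and $\bar u,w\in L^{2r}_t(L^m)$.

The next lemma puts the right-hand side of \eqref{eqw} in divergence form.

\begin{lem}\label{displacement}
There is a vector field $\xi$ such that
\begin{equation}\label{xi}
\|\xi\|_{K^{-1}_{m,\infty}(0,T)}\le C_u\|w\|_{K^1_{m,2r}(0,T)}\qquad\text{for all }T<\infty,
\end{equation}
and, in the sense of distributions on $(0,\infty)\times\R^d$,
\begin{equation}\label{key}
b\,Du+\bar\rho w\cdot\na u=\dive(\xi\otimes Du)-D(\xi\cdot\na u).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{half} and \eqref{good}, $u$ and $\na u$ are bounded away from $t=0$, and $u(t)$ is $C^1$ for almost every $t$. So for $0<\tau\le t$ the flow $X_{t,\tau}$ of $u$ from time $\tau$ to time $t$ is a measure preserving $C^1$ diffeomorphism. The inequalities of Gronwall, H\"older and Young give
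\[
\|\na X_{t,\tau}\|_{L^\infty}\le\exp\Bigl(\|\na u\|_{K^2_{\infty,2r}}\bigl(\log\tfrac t\tau\bigr)^{1-\frac1{2r}}\Bigr)\le C_u\,(t/\tau)^{1/2}.
\]
Let $X_*g=(g\cdot\na X)\circ X^{-1}$ denote the push-forward of a vector field $g$, and define
\[
\xi(t)=-\int_0^t(X_{t,\tau})_*\bigl(\bar\rho w(\tau)\bigr)\,d\tau .
\]
Then
\[
t^{-\frac12(1+\frac dm)}\|\xi(t)\|_{L^m}\le C_u\int_0^t\Bigl(\frac\tau t\Bigr)^{\frac d{2m}}\,\tau^{\frac12(1-\frac dm)}\|w(\tau)\|_{L^m}\,\frac{d\tau}\tau ,
\]
and \eqref{xi} follows from H\"older's inequality.

We claim that
\begin{equation}\label{lie}
D\xi=\xi\cdot\na u-\bar\rho w,\qquad \dive\xi=b .
\end{equation}
The first equation is Duhamel's formula, since $\zeta(t)=(X_{t,\tau})_*g$ solves $D\zeta=\zeta\cdot\na u$ with $\zeta(\tau)=g$. For the second, fix $t>0$ and $\phi\in C_c^\infty(\R^d)$. Test \eqref{eqb} on $[\tau_0,t]$, $\tau_0>0$, with the Lipschitz function $\phi_\tau=\phi\circ X_{t,\tau}$, which is constant along the flow. After a change of variables we obtain
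\[
\int b(t)\phi\,dx-\int b(\tau_0)\phi_{\tau_0}\,dx=\int_{\tau_0}^t\!\int(X_{t,\tau})_*\bigl(\bar\rho w(\tau)\bigr)\cdot\na\phi\,dx\,d\tau .
\]
The functions $\phi_{\tau_0}$ are uniformly bounded, and by \eqref{half} they are supported in a fixed ball. Moreover $b(\tau_0)\to0$ in $L^1_\loc$ as $\tau_0\to0$, by Proposition \ref{transport}. In the limit, $\int b(t)\phi\,dx=-\int\xi(t)\cdot\na\phi\,dx$, as claimed.

Now let $\psi$ be a smooth function of $(t,x)$. Then $D\psi$ is locally Lipschitz in $x$, and \eqref{lie} gives
\[
\dive(\xi\,D\psi)=\xi\cdot\na D\psi+b\,D\psi,\qquad
D(\xi\cdot\na\psi)=\xi\cdot\na D\psi-\bar\rho w\cdot\na\psi .
\]
The term $\xi\cdot\na D\psi$ cancels in the difference:
\[
b\,D\psi+\bar\rho w\cdot\na\psi=\dive(\xi\,D\psi)-D(\xi\cdot\na\psi).
\]
On $(0,\infty)\times\R^d$ we have $b,u\in L^\infty_\loc$ and $\xi,w\in L^2_\loc$. So both sides, as distributions, depend continuously on $\psi\in H^1_\loc((0,\infty)\times\R^d)$. We may therefore take $\psi=u^i$, which proves \eqref{key}.
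\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{main}]
By \eqref{key}, equation \eqref{eqw} becomes
\begin{equation}\label{final}
\pa_t(w-F)-\Delta w+\na(\bar\Pi-\Pi)=\sum_j\pa_jG_j,
\end{equation}
where
\[
F=(1-\bar\rho)w+\xi\cdot\na u,\qquad G_j=u^j\,\xi\cdot\na u-\xi^jDu-\bar\rho\,\bar u^jw .
\]
Suppose that $w\ne0$, and let $t_0\ge0$ be the largest time such that $w=0$ on $(0,t_0)$. Take a finite $T>t_0$, and put $I=(t_0,T)$ and $W=\|w\|_{K^1_{m,2r}(0,T)}$. Then $0<W<\infty$. By \eqref{xi}, $\xi$ also vanishes on $(0,t_0)$, and H\"older's inequality gives
\begin{equation}\label{FG}
\begin{aligned}
\|F\|_{K^1_{m,2r}(0,T)}&\le\bigl(2h+C_u\|\na u\|_{K^2_{\infty,2r}(I)}\bigr)W,\\
\|G_j\|_{K^2_{m/2,r}(0,T)}&\le C_u\bigl(\|u\|_{K^1_{m,2r}(I)}+\|Du\|_{K^3_{m,r}(I)}+\|\bar u\|_{K^1_{m,2r}(I)}\bigr)W .
\end{aligned}
\end{equation}

Next we check that $w-F=\bar\rho w-\xi\cdot\na u$ vanishes at $t=0$. By the momentum equations, $\pa_tw\in L^1(0,T;L^q+L^{q_-})$, so $w(t)\to0$ in $L^q+L^{q_-}$. By \eqref{half} and \eqref{xi},
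\[
\|\xi\cdot\na u(t)\|_{L^{\frac{md}{m+d}}}\le\|\xi(t)\|_{L^m}\|\na u(t)\|_{L^d}\le C_uW\,t^{\frac d{2m}}\longrightarrow0 .
\]
All these Lebesgue exponents lie in $(1,\infty)$, as does $m/2$. So we may apply $\PP$ to \eqref{final}. The field $z=w-\PP F\in L^1(0,T;L^m)$ satisfies
\[
\pa_tz-\Delta z=\Delta\PP F+\sum_j\pa_j\PP G_j,\qquad z|_{t=0}=0,
\]
and Duhamel's formula gives
\[
w=\PP F+\Delta SF+\sum_j\pa_jSG_j .
\]

We estimate $\Delta SF$ by Lemma \ref{duhamel}(iii), with $k=1$, $q_1=q_2=m$ and $s=2r$. We estimate $\na SG_j$ in $K^1_{m,2r}$ by the same lemma, with $k=2$, $q_1=q_2=m/2$, $s=r$ and $\sigma=2r$. Here (i) or (ii) holds, since $\kappa(m/2)=\frac12+\frac d{2m}\le1-\frac1{2r}$. The four norms over $I$ in \eqref{FG} tend to zero as $T\downarrow t_0$, because their time exponents are finite. Thus
\[
W\le\bigl(C_3h+o(1)\bigr)W\qquad\text{as }T\downarrow t_0,
\]
where $C_3$ depends only on $d,r,m$. This is a contradiction if $c_0<1/C_3$.

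Hence $w=0$. Then $\xi=0$ and $b=\dive\xi=0$, and \eqref{eqw} gives $\na\bar\Pi=\na\Pi$.
\end{proof}

\appendix
\section{Heat and transport equations}

The first result combines the embeddings between Besov spaces with the heat flow characterization of those of negative order \cite[Proposition 2.20 and Theorem 2.34]{BCD}. It amounts to $\na^jg\in\dot B^{-(1+j-d/n)}_{n,s}$ for $g\in B$.

\begin{prop}\label{heat}
Let $j\ge0$ be an integer, $p\le n\le\infty$, $n>\frac d{1+j}$ and $r\le s\le\infty$. Then $\|\na^je^{t\Delta}g\|_{K^{1+j}_{n,s}}\lesssim\|g\|_B$.
\end{prop}

The second is maximal regularity for the heat equation \cite[Theorem 7.3]{Le}, combined with the boundedness of the Riesz transforms.

\begin{prop}\label{maxreg}
If $1<q,s<\infty$, then $\|\na^2Sf\|_{L^s(\R^+;L^q)}\lesssim\|f\|_{L^s(\R^+;L^q)}$.
\end{prop}

The third is due to DiPerna and Lions \cite[Section II]{DL}.

\begin{prop}\label{transport}
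Let $T<\infty$ and $\theta_0\in L^\infty(\R^d)$. Let $v\in L^1(0,T;W^{1,1}_\loc)\cap L^1(0,T;L^n)$ be divergence free, where $1\le n\le\infty$. Then
\[
\pa_t\theta+\dive(\theta v)=0,\qquad\theta|_{t=0}=\theta_0
\]
has exactly one bounded weak solution. It lies in $C([0,T];L^1_\loc)$ and takes its values between the essential bounds of $\theta_0$. For every $C^1$ function $\beta$, the solution with datum $\beta(\theta_0)$ is $\beta(\theta)$.

If fields $v_\ell$ of the same kind converge to $v$ in $L^1_\loc([0,T]\times\R^d)$, then the corresponding solutions $\theta_\ell$ with datum $\theta_0$ converge to $\theta$ in $L^2_\loc([0,T]\times\R^d)$.
\end{prop}

The last assertion follows from the others. Weak-$*$ limit points of $\theta_\ell$ and $\theta_\ell^2$ solve the limit equation with data $\theta_0$ and $\theta_0^2$, so they equal $\theta$ and $\theta^2$.

\end{document}
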